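\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Bounded bases of spherical harmonics]{Uniformly bounded bases of spherical harmonics in dimensions three and higher: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Wang, Zhang and Zhu proved that for $d\ge3$ the real spherical harmonics of degree $n$ on $S^d$ have an orthonormal basis bounded independently of $n$. We give a short, self-contained proof. The earlier arguments transplant Wilson or local cosine bases from Euclidean space. Instead, we use the spectral theorem to split the eigenspace into orthogonal pieces concentrated near great circles, and we take a random basis of each piece. The arithmetic lattices previously used to separate great circles are replaced by a two-digit expansion.
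\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal H_n(S^d)$ be the space of real spherical harmonics of degree $n$ on $S^d\subset\mathbb R^{d+1}$, with the inner product of the normalized surface measure $\sigma$.

\begin{theorem}[He--Wang--Zhang--Zhu \cite{HWZZ}]
For each $d\ge3$ there is a constant $C_d$ such that, for every $n\ge0$, the space $\mathcal H_n(S^d)$ has a real orthonormal basis $(Y_j)$ with $\max_j\|Y_j\|_\infty\le C_d$.
\end{theorem}

\subsection*{Previous work}
The question goes back to Toth and Zelditch \cite{TZ}; see also \cite{JNT}. Random bases give the bound $O(\sqrt{\log n})$, by work of Burq and Lebeau \cite{BL} following VanderKam \cite{VK}. Rudin's analogous problem for holomorphic polynomials was solved by Bourgain \cite{B85,B16} in $\mathbb C^2$ and $\mathbb C^3$, and in \cite{GFR,WZZ} in general. The theorem above was proved in \cite{HWZZ}. Independently, Dai and Ran \cite{DR} proved it for odd $d$, and for even $d$ they obtained bounded bases of $\mathcal H_n\oplus\mathcal H_{n+2}$. The case $d=2$ is open and is not treated here.

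Both \cite{HWZZ} and \cite{DR} compare nearby Gaussian beams, including their phases, with Euclidean coherent states. They then transplant a Wilson or local cosine basis to the sphere, obtain an orthonormal system spanning most of $\mathcal H_n$, and bound the reproducing kernel of its complement. The proof in \cite{HWZZ}, which covers all $d\ge3$, also uses three successive orthonormalizations, random rotations of groups of packets, and two lattices built from a quadratic and a cubic number field.

\subsection*{What is new}
We prove the full theorem without any of these steps. There are two new ingredients.
\begin{enumerate}
\item \emph{An exact orthogonal decomposition of all of $\mathcal H_n$} into pieces of different sizes (Lemmas \ref{split} and \ref{decomp}). It comes from diagonalizing real symmetric matrices, and needs only an upper bound for the inner product of two beams. A random basis of a piece of size $r$ loses a power of $\log r$, but the piece is thin, which gains a power of $r$.
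\item \emph{An elementary way to sort great circles into well-separated families} (Lemma \ref{colour}). It is the same for even and odd $d$.
\end{enumerate}
Apart from basic geometry of the Grassmannian, we quote three textbook facts. The first two are that $\dim\mathcal H_n(S^d)\asymp n^{d-1}$ and that rotations act irreducibly on $\mathcal H_n(S^d)$ \cite[Chapter 1]{DX}. The third is the spherical cap bound \cite[Lemma 2.2]{Ball}: if $f$ is a uniformly random unit vector in $\mathbb R^N$ and $\ell$ is a linear functional, then
\begin{equation}\label{cap}
\mathbb P\big(|\ell(f)|>t\|\ell\|\big)\le2e^{-Nt^2/2}\qquad(t>0).
\end{equation}

\subsection*{Borrowed ideas}
Superposing beams on well-spread circles is an idea of Bourgain, developed by Han \cite{Han}. From \cite{HWZZ} we keep the closing scheme: mix within separated families, bound $\sum\|f_j\|_\infty^2$, and equalize by Olevskii's method \cite{Ol}. A random basis is used there too, once, for the complement. Lemma \ref{colour} is a variant of \cite[Lemma 6.3]{HWZZ} with a new proof. Lemma \ref{split} combines the projected position operators of Kivelson \cite{Ki} (see also \cite{LSW}) with the concentration operators of Slepian and Pollak \cite{SP}. Discarding cells near the boundary of a larger cell is familiar from \cite{NTV}.

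\subsection*{Notation}
Fix $d\ge3$. Implied constants depend only on $d$. Finitely many degrees affect only the value of $C_d$, so we assume that $n$ is large. Put
\[
m=d-1\ge2,\qquad h=n^{-1/2},\qquad H=\mathcal H_n(S^d),\qquad D=\dim H\asymp h^{-2m}.
\]
We write $\|f\|$ for the norm in $L^2(\sigma)$. The dot product is extended bilinearly to complex vectors.

\section{Gaussian beams}

This section is standard. Let $G$ be the Grassmannian of unoriented $2$-planes in $\mathbb R^{d+1}$, with the invariant measure $\mu$ of total mass $D$. Its metric $|E-F|\le1$ is the operator norm of the difference of the orthogonal projections onto $E$ and $F$. This is the sine of the larger principal angle between the planes. For $x\in S^d$ put $s_E(x)=\dist(x,E)$, so that $|s_E(x)-s_F(x)|\le|E-F|$.

For a linear map $A\colon F\to F^\perp$, let $F_A\in G$ be its graph and $|A|$ its Hilbert--Schmidt norm. The singular values of $A$ are the tangents of the principal angles between $F_A$ and $F$. Hence $|F_A-F|\le|A|$, and every $E$ with $|E-F|\le\frac12$ equals some $F_A$ with $|A|\le2|E-F|$. The map $A\mapsto F_A$ is a smooth chart. So on $\{|A|\le1\}$ it is bi-Lipschitz and $d\mu\asymp h^{-2m}dA$, uniformly in $F$ by rotation invariance. In particular, for $t\ge1$, a ball of radius $th$ has measure $O(t^{2m})$, and a ball of radius $t\rho$ contains $O(t^{2m})$ points of any $\rho$-separated set.

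Choose an orthonormal basis $e_1,e_2$ of each $E\in G$, measurably in $E$, and put
\[
z_E=e_1+ie_2,\qquad b_E(x)=\kappa\,(x\cdot z_E)^n,\qquad
\kappa^{-2}=\int(x_1^2+x_2^2)^n\,d\sigma=\frac m2\int_0^1t^n(1-t)^{\frac m2-1}dt\asymp h^m.
\]
Since $z_E\cdot z_E=0$, the \emph{beam} $b_E$ is a complex spherical harmonic of degree $n$. It has norm one, and
\begin{equation}\label{size}
|b_E(x)|=\kappa\,(1-s_E(x)^2)^{n/2}\le\kappa\,e^{-s_E(x)^2/(2h^2)}.
\end{equation}
For $f\in H$ and a Borel set $Z\subset G$, define
\[
\tilde f(E)=\int f\,\overline{b_E}\,d\sigma,\qquad \|f\|_Z^2=\int_Z|\tilde f|^2\,d\mu .
\]
Changing the basis of $E$ multiplies $b_E$ by a unimodular constant and possibly conjugates it. This changes neither $|\tilde f(E)|$ nor $\Re(\tilde f(E)b_E)$. So the symmetric operator $f\mapsto\Re\int\tilde f(E)b_E\,d\mu$ on $H$ commutes with rotations. Its trace is $\mu(G)=D$, so by irreducibility it is the identity:
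\begin{equation}\label{repr}
f=\Re\int_G\tilde f(E)\,b_E\,d\mu(E),\qquad\|f\|_G=\|f\|.
\end{equation}

Given $E,F\in G$, write $z_E=\alpha z_F+\beta\overline{z_F}+\gamma$ with $\gamma\in F^\perp\otimes\mathbb C$. We have $|z_E|^2=2$, $z_E\cdot z_E=0$, and $|\gamma|^2$ is the sum of the squared sines of the principal angles. Therefore
\begin{equation}\label{abc}
|\alpha|^2+|\beta|^2=1-\tfrac12|\gamma|^2,\qquad4\alpha\beta=-\gamma\cdot\gamma,\qquad|E-F|\le|\gamma|\le2|E-F|.
\end{equation}
In the trinomial expansion of $(x\cdot z_E)^n$, only the term $\alpha^n(x\cdot z_F)^n$ has frequency $n$ under rotations of the plane $F$. Thus $\langle b_E,b_F\rangle=\alpha^n$, and likewise $\langle\overline{b_E},b_F\rangle=\bar\beta^n$. If $f$ is $\Re b_E$ or $\Im b_E$, then \eqref{abc} gives $|\tilde f(F)|^2\le e^{-|E-F|^2/(2h^2)}$. Since $\int e^{-|E-F|^2/(4h^2)}d\mu(F)\lesssim1$, we obtain
\begin{equation}\label{leak}
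\|\Re b_E\|_Z+\|\Im b_E\|_Z\lesssim e^{-t^2/8}\qquad\text{if }\dist(E,Z)\ge th.
\end{equation}

\section{Two lemmas of linear algebra}

The first lemma reduces the theorem to a bound on average. It is Olevskii's argument, in the form used in \cite[Lemma 7.2]{HWZZ}.

\begin{lemma}\label{olev}
If an orthonormal basis $(f_j)$ of $H$ satisfies $\sum_j\|f_j\|_\infty^2\le L^2D$, then $H$ has an orthonormal basis bounded by $4L$.
\end{lemma}

\begin{proof}
Put $\lambda_k=1+\sqrt2+2^{(k+1)/2}$, so that $\lambda_0<4$ and $(\lambda_k+1)/\sqrt2=\lambda_{k-1}$. Consider $2^k$ orthonormal functions, of which one, $f$, is bounded by $\lambda_kL$ and the others by $L$. We claim that their span has an orthonormal basis bounded by $4L$. This is clear for $k=0$. For $k\ge1$, let $g$ be one of the others. Both functions $(f\pm g)/\sqrt2$ are bounded by $\lambda_{k-1}L$. Give each of them half of the remaining functions and use induction.

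For each $j$ with $\|f_j\|_\infty>L$, choose $k_j\ge0$ with $2^{k_j}\le\|f_j\|_\infty^2/L^2<2^{k_j+1}$. Since $\sum2^{k_j}\le D$, each such $f_j$ can be given its own $2^{k_j}-1$ basis functions bounded by $L$. Apply the claim to each group.
\end{proof}

The second lemma finds orthogonal subspaces concentrated on given sets.

\begin{lemma}\label{split}
Let $V\subset H$ be a subspace, let $Z_1,\dots,Z_N\subset G$ be disjoint Borel sets, and let $0<\delta\le1$. There are mutually orthogonal subspaces $V_1,\dots,V_N\subset V$ such that
\begin{enumerate}
\item[(a)] $\|f\|_{G\setminus Z_j}\le\delta\|f\|$ for all $f\in V_j$;
\item[(b)] $\dist(f,V_j)\le6N\delta^{-1}\big(\dist(f,V)+\|f\|_{G\setminus Z_j}\big)$ for all $f\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi=\sum_jj\mathbf 1_{Z_j}$, and define a symmetric operator $T$ on $V$ by $\langle Tf,g\rangle=\Re\int\phi\,\tilde f\,\overline{\tilde g}\,d\mu$. Let $U_j$ be the span of its eigenvectors with eigenvalues in $(j-\frac12,j+\frac12)$. These spaces are mutually orthogonal. Diagonalize the quadratic form $\|\cdot\|_{G\setminus Z_j}^2$ on $U_j$, and let $V_j$ be the span of the eigenvectors with eigenvalues at most $\delta^2$. Then (a) holds.

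Let $f\in V$ and $\eta=\|f\|_{G\setminus Z_j}$. The function $\phi-j$ vanishes on $Z_j$ and is bounded by $N$, so $\|(T-j)f\|\le N\eta$ by \eqref{repr}. The projection $u$ of $f$ onto $U_j$ therefore satisfies $\|f-u\|\le2N\eta$. Hence $\|u\|_{G\setminus Z_j}\le3N\eta$, and so $\dist(u,V_j)\le3N\eta/\delta$. Thus $\dist(f,V_j)\le5N\eta/\delta$. For general $f\in H$, apply this to the projection of $f$ onto $V$.
\end{proof}

\section{Two lemmas on great circles}

\begin{lemma}\label{colour}
Let $0<\rho\le1$. Every $(\rho/2)$-separated subset of $G$ can be coloured with $O(\rho^{-m})$ colours so that $|x-x'|\ge\rho/3$ whenever $x,x'$ are unit vectors in two distinct planes of the same colour.
\end{lemma}

\begin{proof}
Cover $G$ by $O(1)$ charts $\{F_A:|A|\le1\}$. It suffices to colour the planes in one chart. Identify $F$ with $\mathbb C$ and $F^\perp$ with $\mathbb R^m$. Then $A\zeta=\Re(\zeta w)$ for a unique $w\in\mathbb C^m$, and $|w|=|A|$. Put $\tau=\sqrt\rho$. By rounding twice we find \emph{digits} $u_1,\dots,u_{2m}\in\mathbb Z[i]$, of modulus at most $2/\tau$, such that
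\[
|w_j-\tau u_j|\le\tau,\qquad|w_j-\tau u_j-\tau^2u_{m+j}|\le\tau^2\qquad(1\le j\le m).
\]
By separation, only $O(1)$ of our planes have a given digit string; number them $1,2,\dots$. The colour of a plane consists of this number, the residues of all its digits modulo $5$, and the Gaussian integers
\[
u_{2l}-iu_{2l-1}\qquad(1\le l\le m).
\]
There are $O(\tau^{-2m})=O(\rho^{-m})$ colours.

Let $F_A\ne F_{A'}$ have the same colour, and let $v_j=u_j-u_j'$ be the differences of their digits. Then the $v_j$ are not all zero, they lie in $5\mathbb Z[i]$, and $v_{2l}=iv_{2l-1}$. Suppose that $|(A-A')\zeta|\le\tau^2$ for some $\zeta$ with $|\zeta|=1$. For $1\le j\le m$, the two rounding inequalities give
\[
|\Re(\zeta v_j)|\le3,\qquad\text{and}\qquad|\Re(\zeta v_{m+j})|\le3\ \text{ if }v_j=0.
\]
Take the least $l$ with $v_{2l-1}\ne0$, so that $v_1=\dots=v_{2l-2}=0$. Because $m\ge2$, each index $j\in\{2l-1,2l\}$ has either $j\le m$ or $v_{j-m}=0$. So $|\Re(\zeta v_j)|\le3$ for both indices. As $v_{2l}=iv_{2l-1}$, this bounds both the real and the imaginary part of $\zeta v_{2l-1}$. Hence $|v_{2l-1}|\le3\sqrt2<5$, a contradiction.

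Thus $|(A-A')\zeta|\ge\rho|\zeta|$ for all $\zeta$. If $x=(\zeta,A\zeta)$ and $x'=(\zeta',A'\zeta')$ are unit vectors, then
\[
\rho/\sqrt2\le\rho|\zeta|\le|A\zeta-A'\zeta'|+|A'(\zeta'-\zeta)|\le2|x-x'|.\qedhere
\]
\end{proof}

For a Borel set $Z\subset G$, define its \emph{thickness} and its \emph{boundary layer} by
\[
\theta(Z)=\sup_{x\in S^d}\int_Ze^{-s_E(x)^2/h^2}\,d\mu(E),\qquad
\partial_gZ=\{E\in Z:\dist(E,G\setminus Z)<g\}.
\]
Thickness is monotone and subadditive, and $\theta(Z)\le\mu(Z)$. By convention $\partial_gG=\emptyset$.

\begin{lemma}\label{cells}
Let $0<\rho\le\frac18$. There is a partition of $G$ into nonempty Borel sets $Q$, with $(\rho/2)$-separated centres $F_Q\in G$, such that $|E-F_Q|\le\rho$ for $E\in Q$ and
\[
\theta(\partial_gQ)\lesssim h^{-m}\rho^{m-1}g\qquad(0<g\le3\rho).
\]
\end{lemma}

\begin{proof}
As $F$ runs through a maximal $(\rho/2)$-separated set, the sets $B(F)=\{F_A:|A|\le\rho\}$ cover $G$. Order them, remove from each the earlier ones, and discard empty sets. What remains of $B(F)$ is a set $Q$ with centre $F_Q=F$.

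If $E\in\partial_gQ$, there is $E'\notin Q$ with $|E-E'|<g$, and some $B(F)$ contains exactly one of $E,E'$. Both planes are then within $4\rho$ of $F$. So there are $O(1)$ possible $F$ for a given $Q$. Also, since the chart at $F$ is bi-Lipschitz, $E=F_A$ with $A$ in the shell
\[
\Sigma=\big\{A:\ |A|\le8\rho,\ \ \big||A|^2-\rho^2\big|\le C\rho g\big\},\qquad C=C(d).
\]
It remains to bound the thickness of one such shell.

Write $x=y+v$ with $y\in F$ and $v\in F^\perp$. The linear map $x\mapsto v-Ay$ has norm at most $2$ and vanishes on $F_A$, so $|v-Ay|\le2s_{F_A}(x)$. Choose an orthonormal basis of $F$ in which $y=(|y|,0)$, and let $A_1,A_2\in\mathbb R^m$ be the columns of $A$. For fixed $A_1$, the condition $A\in\Sigma$ confines $|A_2|^2$ to a subinterval of $[0,64\rho^2]$ of length $O(\rho g)$. As $m\ge2$, these $A_2$ fill a volume $O(\rho^{m-2}\cdot\rho g)$. Hence
\[
\int_\Sigma e^{-s_{F_A}(x)^2/h^2}\,h^{-2m}dA\lesssim h^{-2m}\rho^{m-1}g\int_{|A_1|\le1}\exp\Big(-\frac{\big|v-|y|A_1\big|^2}{4h^2}\Big)\,dA_1 .
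\]
The last integral is $O(h^m)$. For $|y|\ge\frac12$ this is a Gaussian integral, and for $|y|<\frac12$ we have $\big|v-|y|A_1\big|\ge(\sqrt3-1)/2$.
\end{proof}

\section{An orthogonal decomposition}

Put $a=1/(4m+2)$, and define scales by
\[
r_0=1/h,\qquad r_{k+1}=r_k^{1-a},\qquad\rho_k=r_kh.
\]
Let $K$ be the last index with $r_K\ge2$, so that $r_K<4$. We have $\rho_0=1$, and $\rho_1=h^a\le\frac18$ because $n$ is large. Since $r_j/r_{j+1}\ge2^a$ for $j\le K$, for each fixed $b>0$ we have
\begin{equation}\label{geom}
\sum_{j=0}^kr_j^{-b}\lesssim_br_k^{-b}\qquad(0\le k\le K).
\end{equation}

For $1\le k\le K$, let $\mathcal P_k$ be the partition from Lemma \ref{cells} with $\rho=\rho_k$. We select a tree of \emph{cells}. The only cell of level $0$ is $G$, with an arbitrary centre. A cell $Q$ of level $k$ has the \emph{core}
\[
Q^\circ=Q\setminus\partial_{h\sqrt{r_k}}\,Q.
\]
If $k<K$, its \emph{children} are the members of $\mathcal P_{k+1}$ contained in $Q^\circ$. The children so obtained are the cells of level $k+1$. Cells of level $K$ have no children. By separation of the centres, $Q$ has $O(r_k^{2ma})$ children. Let
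\[
\Omega_Q=Q\setminus\bigcup_{R\text{ child of }Q}R^\circ .
\]
This set is thin:
\begin{equation}\label{thin}
\theta(\Omega_Q)\lesssim r_k^{m-a}.
\end{equation}
For $k=K$ this follows from $\mu(Q)\lesssim1$. For $k<K$, let $E\in\Omega_Q$ and let $R\in\mathcal P_{k+1}$ contain $E$. If $R$ is a child of $Q$, then $E\in R\setminus R^\circ$. Otherwise $R\not\subset Q^\circ$, and so $\dist(E,G\setminus Q)<2\rho_{k+1}+h\sqrt{r_k}\le3\rho_{k+1}$. (The second case does not occur for $k=0$.) Lemma \ref{cells} and the identity $2ma-\frac12=-a$ now give
\[
\theta(\Omega_Q)\lesssim r_k^{2ma}\,r_{k+1}^{m-1/2}+r_k^{m-1}r_{k+1}\le2r_k^{m-a}.
\]

We next attach to each cell $Q$ a subspace that is concentrated on $\Omega_Q$.

\begin{lemma}\label{decomp}
There is an orthogonal decomposition $H=\bigoplus_QW_Q$, over all cells, such that for each cell $Q$ of level $k$:
\begin{enumerate}
\item[(a)] $\dim W_Q\lesssim r_k^{2m}$;
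\item[(b)] $G\setminus\Omega_Q$ is a disjoint union of sets $Z_0,\dots,Z_k$, where $Z_j$ lies within $3\rho_j$ of $F_Q$ and $\|f\|_{Z_j}\lesssim r_j^{-3d}\|f\|$ for all $f\in W_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V_G=H$. Given $V_Q$ for a cell $Q$ of level $k$, apply Lemma \ref{split} to $V_Q$ and the children of $Q$, with $\delta=r_k^{-3d}$. This gives orthogonal subspaces $V_R\subset V_Q$, one for each child $R$. Let $W_Q$ be the orthogonal complement of their sum in $V_Q$. Then $H=\bigoplus_QW_Q$.

(a) By Lemma \ref{split}(a), every unit vector $f\in V_Q$ has $\|f\|_Q^2\ge\frac12$. Sum this over an orthonormal basis of $V_Q$. Bessel's inequality gives $\dim V_Q\le2\mu(Q)\lesssim r_k^{2m}$.

(b) We first show that beams from the core of a cell almost belong to the subspace of that cell. Let $\varepsilon_k$ be the supremum of $\dist(\Re b_E,V_R)+\dist(\Im b_E,V_R)$ over all cells $R$ of level $k$ and all $E\in R^\circ$, with $\sup\emptyset=0$. Then $\varepsilon_0=0$. A child lies in the core of its parent, so Lemma \ref{split}(b) and \eqref{leak} give
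\[
\varepsilon_k\le r_k^M\big(\varepsilon_{k-1}+e^{-r_k/8}\big)\qquad(1\le k\le K)
\]
for some $M=M(d)$. Here we used $r_{k-1}\le r_k^2$ and $r_k\ge2$ to absorb all factors into $r_k^M$. Now iterate, using $r_jr_{j+1}\cdots r_k\le r_j^{1/a}$ and \eqref{geom}:
\[
\varepsilon_k\le\sum_{j=1}^kr_j^{M/a}e^{-r_j/8}\lesssim\sum_{j=1}^kr_j^{-8d}\lesssim r_k^{-8d}.
\]

Let $G=Q_0\supset\dots\supset Q_k=Q$ be the chain of ancestors of $Q$. Put $Z_j=Q_j\setminus Q_{j+1}$ for $j<k$, and $Z_k=Q\setminus\Omega_Q$. Each $Z_j$ lies in $Q_j$, hence within $2\rho_j+\rho_k\le3\rho_j$ of $F_Q$. Let $f\in W_Q$ be a unit vector. For $j<k$ we have $f\in V_{Q_{j+1}}$, so $\|f\|_{Z_j}\le r_j^{-3d}$ by Lemma \ref{split}(a). If $k=K$, then $Z_k$ is empty. Otherwise each $E\in Z_k$ lies in the core of a child $R$ of $Q$, and $f\perp V_R$, so $|\tilde f(E)|\le\varepsilon_{k+1}\lesssim r_k^{-4d}$. Hence $\|f\|_{Z_k}\lesssim r_k^{-4d}\mu(Q)^{1/2}\lesssim r_k^{-3d}$.
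\end{proof}

\section{A random basis of each piece}

The point of the next lemma is that the logarithm is $\log r$ and not $\log n$.

\begin{lemma}\label{random}
Let $Q$ be a cell of level $k$ with $W_Q\ne0$, and write $r=r_k$, $\rho=\rho_k$, $F=F_Q$. Then $W_Q$ has an orthonormal basis whose members $f$ all satisfy
\[
[f]:=\sup_{x\in S^d}\Big(1+\frac{s_F(x)}\rho\Big)^{d+2}|f(x)|\ \lesssim\ \kappa\Big(\frac{r^{m-a}\log r}{\dim W_Q}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Replacing $z_E$ by $\overline{z_E}$ where necessary, we may assume that $|\beta|\le|\alpha|$ in \eqref{abc} for every $E$. For $f\in W_Q$ put
\[
I_f(x)=\int_{\Omega_Q}\tilde f(E)\,b_E(x)\,d\mu(E).
\]
Let $\|f\|=1$. Then $\int_{\Omega_Q}|\tilde f|\,d\mu\le\mu(Q)^{1/2}\lesssim r^m$.

\emph{Step 1: beams outside $\Omega_Q$.}
Let $Z_j$ be as in Lemma \ref{decomp}(b). For $E\in Z_j$ we have $s_F(x)/\rho\le s_E(x)/h+3r_j$, so $[b_E]\lesssim\kappa r_j^{d+2}$ by \eqref{size}. Also $\mu(Z_j)^{1/2}\lesssim r_j^m$. By \eqref{repr}, the Cauchy--Schwarz inequality and \eqref{geom},
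\[
[f-\Re I_f]\lesssim\kappa\sum_{j=0}^kr_j^{d+2}\,r_j^m\,r_j^{-3d}=\kappa\sum_{j=0}^kr_j^{-m}\lesssim\kappa r^{-m}.
\]

\emph{Step 2: points far from $F$.}
Suppose that $s_F(x)=\lambda\rho$ with $\lambda\ge2$. Then $s_E(x)\ge\lambda\rho/2$ for $E\in Q$, and \eqref{size} gives
\[
(1+\lambda)^{d+2}|I_f(x)|\lesssim\kappa r^m(1+\lambda)^{d+2}e^{-\lambda^2r^2/8}\lesssim\kappa r^{-m}.
\]

\emph{Step 3: points near $F$.}
Let $x$ lie in the tube $\{s_F\le2\rho\}$, and let $v$ be its component in $F^\perp$. Write $x\cdot z_F=te^{i\varphi}$ with $t=\sqrt{1-|v|^2}$. For $E\in Q$,
\begin{gather*}
e^{-i\varphi}\,x\cdot z_E=\alpha t+\beta te^{-2i\varphi}+e^{-i\varphi}\gamma\cdot v=\alpha+\rho^2\,\xi_E\cdot p(x),\\
\text{where}\qquad\xi_E=\Big(\alpha,\ \frac\beta{\rho^2},\ \frac\gamma\rho\Big),\qquad
p(x)=\Big(\frac{t-1}{\rho^2},\ te^{-2i\varphi},\ \frac{e^{-i\varphi}v}\rho\Big).
\end{gather*}
Both vectors lie in a ball of radius $O(1)$ in $\mathbb C^{d+1}$. For $p(x)$ this follows from $|v|\le2\rho$. For $\xi_E$ it follows from $|\gamma|\le2\rho$ and $|\beta|\le|\gamma|^2$. The last inequality is trivial if $|\gamma|\ge1$. Otherwise \eqref{abc} gives $|\alpha|\ge\frac12$ and $4|\alpha\beta|\le|\gamma|^2$.

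The map $\zeta\mapsto\zeta^n$ is $n$-Lipschitz on the unit disc, and $n\rho^2=r^2$. So for $x,x'$ in the tube,
\[
\big|e^{-in\varphi}I_f(x)-e^{-in\varphi'}I_f(x')\big|\lesssim\kappa r^{m+2}|p(x)-p(x')|.
\]
Choose a set $X$ of at most $r^{O(1)}$ points of the tube such that $p(X)$ is an $r^{-2m-2}$-net of the image of $p$. This set does not depend on $f$. Together, the three steps give
\[
[f]\lesssim\kappa r^{-m}+\max_{x\in X}|I_f(x)|\qquad(f\in W_Q,\ \|f\|=1).
\]

\emph{Step 4: the random choice.}
Put $N=\dim W_Q\lesssim r^{2m}$. By \eqref{size} and the Cauchy--Schwarz inequality, the linear functionals $f\mapsto\Re I_f(x)$ and $f\mapsto\Im I_f(x)$ have norm at most $\kappa\,\theta(\Omega_Q)^{1/2}$. Take a Haar-random orthonormal basis of $W_Q$, and apply \eqref{cap} to its $N$ members and to the $2|X|$ functionals with $x\in X$. There are at most $r^{O(1)}$ such pairs. So with positive probability every member $f$ satisfies
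\[
\max_{x\in X}|I_f(x)|^2\lesssim\kappa^2\,\theta(\Omega_Q)\,\frac{\log r}N .
\]
The lemma follows from \eqref{thin} and $r^{-2m}\lesssim1/N$.
\end{proof}

\section{Proof of the theorem}

For each cell $Q$, let $f_{Q,1},f_{Q,2},\dots$ be the basis of $W_Q$ from Lemma \ref{random}. Together these functions form an orthonormal basis of $H$.

Fix a level $k$, and put $r=r_k$, $\rho=\rho_k$ and $B=h^{-m}r^{m-a}\log r$. Since $\kappa^2\asymp h^{-m}$,
\[
|f_{Q,j}(x)|\lesssim(B/j)^{1/2}\,\big(1+s_{F_Q}(x)/\rho\big)^{-d-2}\qquad(1\le j\le\dim W_Q).
\]
Colour the cells of level $k$ by applying Lemma \ref{colour} to their centres. Fix a colour and an index $j$. Let $g_1,\dots,g_N$ be the functions $f_{Q,j}$ for which $Q$ has this colour and $\dim W_Q\ge j$, assuming there are any.

Given $x\in S^d$, choose for each such $Q$ a unit vector $x_Q\in F_Q$ nearest to $x$. Then $|x-x_Q|\le2s_{F_Q}(x)$, and the points $x_Q$ are $(\rho/3)$-separated in $\mathbb R^{d+1}$. Hence
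\[
\sum_{q=1}^N|g_q(x)|\lesssim(B/j)^{1/2}\sum_Q\big(1+|x-x_Q|/\rho\big)^{-d-2}\lesssim(B/j)^{1/2}.
\]
Replace $g_1,\dots,g_N$ by their discrete Hartley transform
\[
g_l'=\frac1{\sqrt N}\sum_{q=1}^N\Big(\cos\frac{2\pi lq}N+\sin\frac{2\pi lq}N\Big)g_q\qquad(1\le l\le N).
\]
The matrix is real and orthogonal, and its entries have modulus at most $\sqrt{2/N}$. So the $g_l'$ are an orthonormal basis of the same space, and $\sum_l\|g_l'\|_\infty^2\lesssim B/j$.

Do this for all indices $j\lesssim r^{2m}$ and all $O(\rho^{-m})$ colours. The squared supremum norms of the new functions of level $k$ add up to at most a constant times
\[
\rho^{-m}B\log r=h^{-2m}r^{-a}\log^2r .
\]
Taking all levels together, we obtain a real orthonormal basis $(f_i)$ of $H$ with
\[
\sum_i\|f_i\|_\infty^2\lesssim h^{-2m}\sum_{k=0}^Kr_k^{-a}\log^2r_k\lesssim D\sum_{k=0}^Kr_k^{-a/2}\lesssim D,
\]
by \eqref{geom}. Lemma \ref{olev} completes the proof. \qed

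\begin{thebibliography}{99}

\bibitem{Ball} K.~Ball, \emph{An elementary introduction to modern convex geometry}, in Flavors of Geometry, MSRI Publ. 31, Cambridge Univ. Press, 1997, 1--58.

\bibitem{B85} J.~Bourgain, \emph{Applications of the spaces of homogeneous polynomials to some problems on the ball algebra}, Proc. Amer. Math. Soc. 93 (1985), 277--283.

\bibitem{B16} J.~Bourgain, \emph{On uniformly bounded bases in spaces of holomorphic functions}, Amer. J. Math. 138 (2016), 571--584.

\bibitem{BL} N.~Burq and G.~Lebeau, \emph{Injections de Sobolev probabilistes et applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 46 (2013), 917--962.

\bibitem{DR} F.~Dai and J.~Ran, \emph{Uniformly bounded real orthonormal bases of spherical harmonics and spherical polynomials}, arXiv:2612.12442 (2026).

\bibitem{DX} F.~Dai and Y.~Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

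\bibitem{GFR} F.~Gon\c{c}alves, J.~P.~Ferreira and M.~Radziwi\l\l, \emph{Uniformly bounded orthonormal bases of homogeneous polynomials on the complex sphere}, arXiv:2610.14160 (2026).

\bibitem{Han} X.~Han, \emph{Spherical harmonics and point configurations on the sphere}, Geom. Funct. Anal. 36 (2026), 1559--1586.

\bibitem{HWZZ} M.~He, P.~Wang, F.~Zhang and Z.~Zhu, \emph{Uniformly bounded real spherical harmonic bases in dimensions three and higher}, arXiv:2611.41316 (2026).

\bibitem{JNT} D.~Jakobson, N.~Nadirashvili and J.~Toth, \emph{Geometric properties of eigenfunctions}, Russian Math. Surveys 56 (2001), 1085--1105.

\bibitem{Ki} S.~Kivelson, \emph{Wannier functions in one-dimensional disordered systems: application to fractionally charged solitons}, Phys. Rev. B 26 (1982), 4269--4277.

\bibitem{LSW} J.~Lu, K.~D.~Stubbs and A.~B.~Watson, \emph{Existence and computation of generalized Wannier functions for non-periodic systems in two dimensions and higher}, arXiv:2003.06676 (2020).

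\bibitem{NTV} F.~Nazarov, S.~Treil and A.~Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.

\bibitem{Ol} A.~M.~Olevskii, \emph{Fourier Series with Respect to General Orthogonal Systems}, Springer, 1975.

\bibitem{SP} D.~Slepian and H.~O.~Pollak, \emph{Prolate spheroidal wave functions, Fourier analysis and uncertainty, I}, Bell System Tech. J. 40 (1961), 43--63.

\bibitem{TZ} J.~A.~Toth and S.~Zelditch, \emph{Riemannian manifolds with uniformly bounded eigenfunctions}, Duke Math. J. 111 (2002), 97--132.

\bibitem{VK} J.~M.~VanderKam, \emph{$L^\infty$ norms and quantum ergodicity on the sphere}, Int. Math. Res. Not. (1997), no.~7, 329--347; correction, ibid. (1998), no.~1, 65.

\bibitem{WZZ} P.~Wang, F.~Zhang and Z.~Zhu, \emph{Rudin's problem on uniformly bounded homogeneous orthonormal bases}, arXiv:2610.29946 (2026).

\end{thebibliography}
\end{document}
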